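# Short proofs of cubic-time decay and $L^2$ well-posedness for the intermediate long wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ifrim and Saut showed that the intermediate long wave equation is globally well-posed in $L^2$, and that localized data of size $\epsilon$ disperse for times of order $\epsilon^{-2}$. We give short proofs of both results. The decay follows from an exact factorization of the nonlinearity. Well-posedness follows from a gauge transform that produces a cubic Schrödinger equation with no loss of derivatives. We also correct the weights in the decay theorem, which as printed fail for small times and far to the right.

## 1. Results

Let $D=-i\partial_x$ and
$$h(\xi)=\tanh\xi,\qquad \lambda(\xi)=\xi\coth\xi,\qquad a(\xi)=\xi\lambda(\xi)-\xi,\qquad \mathcal T=ih(D).$$
Up to sign, $\mathcal T$ is the Tilbert transform. With the depth scaled to $1$, the intermediate long wave equation for real $\phi$ is
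$$\phi_t=ia(D)\phi+\phi\phi_x,\qquad \phi(0)=\phi_0. \tag{1.1}$$
Since $\phi(-t,-x)$ is also a solution, we consider positive times. Put
$$y=t^{-1/3}x,\qquad \nu=t^{-1/3}\langle y\rangle^{1/2},\qquad \rho=\min(1,\nu).$$

**Theorem A (decay).** There is an absolute constant $c_0>0$ with the following property. If $\|\phi_0\|_2+\|x\phi_0\|_2\le\epsilon$, then for $0<t\le c_0\epsilon^{-2}$ and almost every $x$,
$$|\phi|\lesssim\epsilon t^{-1/2}\rho^{-1/2},\qquad |\mathcal T\phi|\lesssim\epsilon t^{-1/2}\rho^{1/2}. \tag{1.2}$$
If also $t\ge1$ and $x\ge0$, then
$$|\phi|\lesssim \epsilon t^{-1/3}\langle y\rangle^{-1}+\epsilon t^{-1/2}(t+x)^{-1/2},\qquad |\mathcal T\phi|\lesssim\epsilon t^{-2/3}\langle y\rangle^{-1/2}. \tag{1.3}$$

**Theorem B (well-posedness).** Let $T>0$.

1. The solution map on $H^\infty$ extends uniquely to a continuous map $L^2\to C([-T,T];L^2)$. Its values solve (1.1) in distributions.
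2. This map is continuous from $H^s$ to $C([-T,T];H^s)$ for every $s>0$.
3. On bounded subsets of $L^2$ it is Lipschitz in the $H^{-1/2}$ norm.

### Relation to the original statements

These are Theorems 3 and 2 of Ifrim and Saut [IS]. We read their statements as their proofs do. Decay is measured in the frame (1.1), the second bound concerns $\mathcal T\phi$ (misprinted as $\mathcal T^{-1}\phi$), and weak Lipschitz dependence is in $H^{-1/2}$.

For $x<-t$, the weights printed in [IS] both equal $t^{-1/2}$, as in (1.2). For $x\ge-t$ they are
$$\omega_0=t^{-1/3}\langle y\rangle^{-1/4}\langle y_+\rangle^{-3/4+},\qquad \omega_1=t^{-2/3}\langle y\rangle^{1/4}\langle y_+\rangle^{-5/4}.$$
For $t\ge1$, (1.2) gives exactly these weights on $-t\le x\le0$, and (1.3) improves on $\omega_0$ for $0\le x\le t$.

The remaining differences are necessary. Section 7 shows that the printed bounds fail as $t\to0$ and as $x\to+\infty$. It also shows that the exponent $-5/4$ must be replaced by $-3/4$, which is what (1.3) gives. More precisely, the bound with $\omega_1$ fails for $x\gg t^{5/9}$, and we prove it up to a logarithm of that threshold.

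### Previous proofs and what is new

The only previous proof of the decay theorem that we know is in [IS]. It builds on work for Benjamin–Ono [IT] and KdV [IKT]. We keep its central idea, a quadratic correction of the vector field $x+ta'(D)$, and the leading term of that correction. There are three simplifications.

* We write $\phi\phi_x=K\mathcal T\phi$ with an explicit *symmetric* operator $K$. The leading cubic error then vanishes identically, and the weighted energy estimate becomes one commutator identity.
* We use only that certain symbols are bounded with all their derivatives. This removes the asymptotic expansions and the case analysis of frequency interactions.
* One bootstrap norm suffices. No separate Besov bound is propagated.

For Theorem B, [IS] uses the dyadic normal forms, bilinear estimates and frequency envelopes of [IT], with a second such analysis for the linearized equation. Chapouto, Li, Oh and Pilod [CLOP] gave another proof of parts 1 and 2, using Bourgain spaces as in [MP]. Our proof needs only the $L^6$ Strichartz estimate and Calderón's commutator estimate. Part 3 then follows by duality and interpolation.

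The gauge factor is Tao's [T]. It was combined with normal forms in [IT, MoP]. The passage to rough data by comparing data with equal low frequencies follows [IK, MP].

### Results used

Besides textbook Fourier analysis and interpolation, we use the following.

* **Regular solutions** [ABFS]. Equation (1.1) is globally well-posed in $H^s$ for $s>3/2$ and conserves the $L^2$ norm. The extension to $s\ge1/2$ in [MV] is used only for the range $s\ge1$ of Theorem B(2).
* **Van der Corput's lemma** [S]. If $\Psi'$ is monotone on an interval $I$, then
$$\Big|\int_Ie^{i\Psi}F\Big|\lesssim\min\Big(|I|,\ \frac1{\inf|\Psi'|},\ \frac1{\inf|\Psi''|^{1/2}}\Big)\big(\|F\|_{L^\infty(I)}+\|F'\|_{L^1(I)}\big).$$
* **Strichartz's estimate.** $\|z\|_{L^\infty_tL^2_x\cap L^6_{t,x}}\lesssim\|z(0)\|_2+\|z_t+iz_{xx}\|_{L^1_tL^2_x}$.
* **Calderón's estimate** [C]. With $\Pi_\pm=1_{\pm D>0}$, we have $\|[\Pi_+,g]f_x\|_2\lesssim\|g_x\|_6\|f\|_3$.

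## 2. Bounded symbols

Let $\mathcal B$ be the algebra of smooth functions on $\mathbb R^n$ that are bounded together with all their derivatives. It is preserved by linear substitutions. We write $m\equiv m'$ if $m-m'\in\mathcal B$. Note that $h,\lambda'\in\mathcal B$, and that $1-h^2$ and $\lambda-\xi h$ are Schwartz functions.

**Division.** If $m\in\mathcal B$ vanishes where a linear form $\ell$ vanishes, then $m/\ell\in\mathcal B$ by Taylor's formula. Hence also
$$m/h(\ell)=mh(\ell)+(m/\ell)\big(\lambda(\ell)-\ell h(\ell)\big)\in\mathcal B.$$
Setting the variables to zero one at a time gives
$$m\in\mathcal B,\quad m(0)=0\quad\Longrightarrow\quad m=\sum_ih(\xi_i)m_i\ \text{ with } m_i\in\mathcal B. \tag{2.1}$$

Write $m[u_1,\dots,u_n]$ for the multilinear Fourier multiplier with symbol $m$, normalized so that $m=1$ gives the product.

We decompose into unit frequency intervals, as in the theory of Wiener amalgam spaces. Fix an even $\chi\in C_c^\infty(-\frac34,\frac34)$ with $\sum_{j\in\mathbb Z}\chi(\xi-j)=1$. Put
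$$\chi_j=\chi(D-j),\qquad A_ju=\langle x\rangle^{-2}*|\chi_ju|,\qquad u^*=\sum_jA_ju.$$

**Lemma 1.** If $m\in\mathcal B$, then $\|m[u_1,\dots,u_n]\|_2\lesssim\|u_1^*\cdots u_{n-1}^*\|_\infty\|u_n\|_2$.

*Proof.* After a smooth cutoff to any cube of fixed size, $m$ has a kernel bounded by $C\prod_i\langle x_i\rangle^{-2}$, uniformly in the cube. Thus
$$|m[\chi_{j_1}u_1,\dots,\chi_{j_n}u_n]|\lesssim\prod_iA_{j_i}u_i.$$
This piece has frequencies within distance $n$ of $l=j_1+\dots+j_n$. When pairing it with $w\in L^2$, we may therefore replace $w$ by $w_l=1_{|D-l|\le n}w$. By Cauchy–Schwarz in $j_n$, the full pairing is at most a constant times
$$\int u_1^*\cdots u_{n-1}^*\Big(\sum_j(A_ju_n)^2\Big)^{1/2}\Big(\sum_l|w_l|^2\Big)^{1/2}dx.$$
The last two factors have $L^2$ norms $O(\|u_n\|_2)$ and $O(\|w\|_2)$, by Young's inequality and Plancherel's theorem. ∎

## 3. The vector field

Write $\zeta=\xi+\eta$. Subscripts on $h$, $\lambda$, $a$ and $a'$ denote evaluation, so $h_\xi=h(\xi)$. We use three forms of the addition formula for $\tanh$:
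$$\begin{gathered}h_\zeta(1+h_\xi h_\eta)=h_\xi+h_\eta,\qquad h_\zeta-h_\eta=h_\xi(1-h_\eta h_\zeta),\\ \lambda_\zeta(h_\xi+h_\eta)=\zeta(1+h_\xi h_\eta).\end{gathered} \tag{3.1}$$
The key definition is
$$k(\xi,\eta)=\tfrac12(\lambda_\eta+\lambda_\zeta-\xi h_\xi),\qquad c(\xi,\eta)=h_\eta k=\tfrac12\big(\eta+h_\eta(\lambda_\zeta-\xi h_\xi)\big).$$
The operator
$$Kw=k[\phi,w]=\tfrac12\big(\phi\,\lambda(D)w+\lambda(D)(\phi w)-(Dh(D)\phi)\,w\big)$$
is symmetric, and $K\mathcal Tw=ic[\phi,w]$.

**Lemma 2.**

1. $c(\xi,\eta)+c(\eta,\xi)=\zeta$. Hence $K\mathcal T\phi=\phi\phi_x$.
2. $\partial_\eta c$ and $c/\eta$ belong to $\mathcal B$.
3. $\|[K,\mathcal T]w\|_2\lesssim\|(\mathcal T\phi)^*\|_\infty\|w\|_2$.

*Proof.* (1) Twice the sum is $\zeta+\lambda_\zeta(h_\xi+h_\eta)-\zeta h_\xi h_\eta$, which equals $2\zeta$ by (3.1).

(2) We have $2\partial_\eta c=1+h_\eta\lambda'(\zeta)+h'(\eta)(\lambda_\zeta-\xi h_\xi)$. Here $h'$ is Schwartz and $\lambda_\zeta-\xi h_\xi\equiv\lambda_\zeta-\lambda_\xi\in\eta\mathcal B$. So $\partial_\eta c\in\mathcal B$. Since $c(\xi,0)=0$, Taylor's formula gives $c/\eta\in\mathcal B$.

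(3) The commutator has symbol $-ik(h_\zeta-h_\eta)$. By (3.1),
$$\begin{aligned}2k(h_\zeta-h_\eta)&\equiv(\eta h_\eta+\zeta h_\zeta)(h_\zeta-h_\eta)-\xi h_\xi^2(1-h_\eta h_\zeta)\\&\equiv(\zeta-\eta-\xi)(1-h_\eta h_\zeta)=0.\end{aligned}$$
So the symbol lies in $\mathcal B$. It vanishes at $\xi=0$, hence lies in $h_\xi\mathcal B$. Apply Lemma 1. ∎

Now define
$$\Omega=a_\zeta-a_\xi-a_\eta,\qquad p=\zeta a'_\zeta-c(\xi,\eta)a'_\eta-c(\eta,\xi)a'_\xi,\qquad b=\frac p{2\Omega}.$$
Let $r(\xi_1,\xi_2,\xi_3)$ be the symmetrization of
$$\eta\,b(\xi_1,\eta)-c(\xi_1,\eta)\,b(\xi_2,\xi_3),\qquad\text{where }\eta=\xi_2+\xi_3. \tag{3.2}$$

**Lemma 3.** The symbols $b$ and $r$ belong to $\mathcal B$, and $r(0)=0$.

*Proof.* Put $b^\sharp=\frac14(3+h_\xi h_\eta)$ and $e=p-2b^\sharp\Omega$. Then $b=b^\sharp+b^\flat$ with $b^\flat=e/(2\Omega)$.

*Step 1: $e\in\mathcal B$.* By Lemma 2(1), neither $p$ nor $\Omega$ changes if $a$ is replaced by $\xi\lambda$. We have $(\xi\lambda)'=2\lambda-\xi^2/\sinh^2\xi$. The last term is Schwartz, so by Lemma 2(2) its contribution to $p$ lies in $\mathcal B$. Since $c\lambda_\eta=\eta k$,
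$$p\equiv2\zeta\lambda_\zeta-2\eta k(\xi,\eta)-2\xi k(\eta,\xi)=\Omega+\xi\eta(h_\xi+h_\eta).$$
Also $\Omega\equiv\zeta^2h_\zeta-\xi^2h_\xi-\eta^2h_\eta$, so (3.1) gives
$$(1+h_\xi h_\eta)\Omega\equiv(\zeta^2-\xi^2-\eta^2)(h_\xi+h_\eta)=2\xi\eta(h_\xi+h_\eta).$$
Together these say that $p\equiv2b^\sharp\Omega$.

*Step 2: $b^\flat,\ \xi b^\flat,\ \eta b^\flat\in\mathcal B$.* Both $p$ and $\Omega$ vanish when $\xi\eta\zeta=0$. This follows from $c(\xi,0)=0$, Lemma 2(1) and the oddness of $a$. By division, $e/\xi$, $e/\eta$, $e/\zeta$ and $e/(\xi\eta\zeta)$ lie in $\mathcal B$. Hence $\gamma^2e/(\xi\eta\zeta)\in\mathcal B$, where
$$\gamma^2=1+\xi^2+\xi\eta+\eta^2=1+\xi\zeta+\eta\zeta-\xi\eta.$$

The partial fraction expansion $\lambda=1+\sum_{\kappa=\pi,2\pi,\dots}2\xi^2/(\xi^2+\kappa^2)$ gives
$$\omega:=\frac{\Omega}{\xi\eta\zeta}=\sum_\kappa\frac{2\kappa^2(3\kappa^2+\xi^2+\xi\eta+\eta^2)}{(\kappa^2+\xi^2)(\kappa^2+\eta^2)(\kappa^2+\zeta^2)}.$$
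All terms are positive, and those with $\kappa\ge\gamma$ are comparable to $\kappa^{-2}$. So $\gamma\omega\gtrsim1$.

Each factor $q$ in these terms satisfies $|\partial^\alpha q|\le C_\alpha q$ uniformly in $\kappa$, and so does $\gamma$. This property is preserved by products, reciprocals and positive sums. Therefore $1/(\gamma\omega)\in\mathcal B$, and
$$2\gamma b^\flat=\frac{\gamma^2e}{\xi\eta\zeta}\cdot\frac1{\gamma\omega}\in\mathcal B.$$
The claim follows because $1/\gamma$, $\xi/\gamma$ and $\eta/\gamma$ lie in $\mathcal B$.

*Step 3: the cubic symbol.* By Step 2 and Lemma 2(2), the contribution of $b^\flat$ to (3.2) lies in $\mathcal B$. It vanishes at the origin. We show that $b^\sharp$ contributes nothing to $r$.

Write $h_i=h(\xi_i)$ and $\sigma=\xi_1+\eta$. By (3.1), $h_\eta(3+h_2h_3)=2h_\eta+h_2+h_3$. So eight times the contribution of $b^\sharp$ is
$$3\eta+2\eta h_1h_\eta-\eta h_2h_3-(\lambda_\sigma-\xi_1h_1)(2h_\eta+h_2+h_3).$$
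Under symmetrization, $-\eta h_2h_3$ cancels $\xi_1h_1(h_2+h_3)$. We may also replace $3\eta$ by $2\sigma$, and $\lambda_\sigma(h_2+h_3)$ by $2\lambda_\sigma h_1$. What remains is
$$2\sigma(1+h_1h_\eta)-2\lambda_\sigma(h_1+h_\eta),$$
which is zero by (3.1). ∎

The operators $\mathcal P=\partial_t-ia(D)$ and $L=x+ta'(D)$ commute. For a smooth, localized solution, Lemma 2(1) and the rule $[x,m(D)]=im'(D)$ give
$$\mathcal PL\phi-K\mathcal TL\phi=L\,ic[\phi,\phi]-ic[\phi,L\phi]=\big(-\partial_\eta c+\tfrac{it}2p\big)[\phi,\phi].$$
Directly from (1.1),
$$\mathcal P\big(tb[\phi,\phi]\big)=(b-it\Omega b)[\phi,\phi]+tb[\phi,(\phi^2)_x].$$
Add these identities and use $p=2\Omega b$. With $d=b-\partial_\eta c\in\mathcal B$, we obtain
$$v:=L\phi+tb[\phi,\phi],\qquad \mathcal Pv=K\mathcal Tv+d[\phi,\phi]+it\,r[\phi,\phi,\phi]. \tag{3.3}$$

## 4. A fixed-time estimate

For $0<N\le1$, let $Q_N=\mathcal T(N+\mathcal T)^{-1}$. Its symbol has modulus at most $1$ and comparable to $\min(1,|\xi|/N)$. Our bootstrap norm is
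$$X=\|\phi\|_2+\sup_{0<N\le1}N^{1/4}\|Q_NL\phi\|_2.$$

**Lemma 4.** Let $t>0$ and $\phi,L\phi\in L^2$. Then (1.2) and (1.3) hold with $X$ in place of $\epsilon$. Moreover,
$$\phi^*\lesssim Xt^{-1/2}\rho^{-1/2},\qquad(\mathcal T\phi)^*+|\partial_x\chi_0\phi|\lesssim Xt^{-1/2}\rho^{1/2}. \tag{4.1}$$

*Proof.* Since $\rho(x-x')^{\pm1}\lesssim\langle x'\rangle^{1/2}\rho(x)^{\pm1}$, convolution with $\langle x\rangle^{-2}$ preserves the weights in (4.1). So it suffices to bound $\sum_j|\chi_j\phi|$, $\sum_j|\chi_j\mathcal T\phi|$ and $\partial_x\chi_0\phi$.

Write $\hat\phi=e^{ita}f$, so that $\widehat{L\phi}=ie^{ita}f'$. Then $\|f'\|_{L^2(|\xi|>N)}\lesssim N^{-1/4}X$. Cauchy–Schwarz on dyadic intervals gives
$$\|f'\|_{L^1(-1,1)}+\|f\|_{L^\infty(-1,1)}+\|f\|_{H^1(|\xi|>1/4)}\lesssim X.$$

The phase in the Fourier inversion formula is $\Psi=x\xi+ta(\xi)$. We have $a''=2\lambda'+\xi\lambda''$ and $\lambda''=2(\lambda-1)/\sinh^2\xi>0$, so $a''>0$ for $\xi>0$. The behavior at zero and infinity then shows that
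$$|a''|\approx\min(|\xi|,1),\qquad a'\approx\min(\xi^2,|\xi|).$$

*The blocks $j\ne0$.* Let $\delta_j=\inf_{|\xi-j|\le3/4}|\Psi'|$. By van der Corput's lemma and Cauchy–Schwarz,
$$\sum_{j\ne0}\big(|\chi_j\phi|+|\chi_j\mathcal T\phi|\big)\lesssim X\Big(\sum_{j\ne0}\min(1,t^{-1},\delta_j^{-2})\Big)^{1/2}. \tag{4.2}$$
On each half-line $\pm\xi\ge\frac14$, the function $\Psi'$ is monotone with $|\Psi''|\approx t$. Apart from boundedly many blocks, the $l$-th smallest $\delta_j$ is therefore $\gtrsim tl$. Since $\sum_{l\ge1}\min(1,(tl)^{-2})\lesssim t^{-1}$, (4.2) is $O(Xt^{-1/2})$. This suffices for (4.1) when $\rho\approx1$.

If $\rho$ is small, then $t\ge1$ and $|x|\ll t$. In that case, and also whenever $x\ge0$, we have $\delta_j\gtrsim|x|+t|j|$. Then (4.2) is
$$O\big(Xt^{-1/2}(t+|x|)^{-1/2}\big). \tag{4.3}$$
This suffices for (1.3). It also suffices for (4.1), because $\rho\ge t^{-1/3}$ when $t\ge1$.

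*The block $j=0$.* For $t\le1$ the trivial bound $O(X)$ is enough. Let $t\ge1$. We must estimate
$$J_n=\int_{-1}^1e^{i\Psi}\xi^nF\,d\xi,\qquad n=0,1,$$
where $F=\chi f$ or $F=\chi fh/\xi$. In both cases $\|F\|_\infty+\|F'\|_1\lesssim X$. Apply van der Corput's lemma in three ranges, noting that $|x|\le t\nu^2$.

* *$|\xi|\ll\nu$.* If $|y|\ge1$, then $|\Psi'|\approx t\nu^2$. If $|y|\le1$, the interval has length $O(1/(t\nu^2))$. The contribution is $O(Xt^{-1}\nu^{n-2})$.
* *$|\xi|\approx M\gg\nu$, with $M$ dyadic.* Here $\Psi'\approx tM^2$. The contributions sum to $O(Xt^{-1}\nu^{n-2})$.
* *$|\xi|\approx\nu$.* This range occurs only if $\nu\approx\rho$. Here $|\Psi''|\approx t\rho$, which gives $O(Xt^{-1/2}\rho^{n-1/2})$. If $x\ge0$, then $\Psi'\gtrsim t\nu^2$, which gives $O(Xt^{-1}\nu^{n-2})$.

For $x\ge0$ we get $|J_n|\lesssim Xt^{-1}\nu^{n-2}$, as required for (1.3). For all $x$ we have $t^{-1}\nu^{n-2}\le t^{-1/2}\rho^{n-1/2}$, since $t\rho^3\ge1$. This proves (1.2) and (4.1). ∎

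## 5. Proof of Theorem A

Lemmas 1–4 and (2.1) give
$$\|[K,\mathcal T]\|_{L^2\to L^2}\lesssim Xt^{-1/2},\qquad\|r[\phi,\phi,\phi]\|_2\lesssim\|\phi^*(\mathcal T\phi)^*\|_\infty\|\phi\|_2\lesssim X^3t^{-1}. \tag{5.1}$$

**The quadratic terms.** We claim that for every $m\in\mathcal B$,
$$N^{1/4}\|Q_Nm[\phi,\phi]\|_2\lesssim X^2t^{-1/2}. \tag{5.2}$$
If $m(0)=0$, this follows from (2.1), Lemma 1 and (4.1). Subtracting $m(0)\chi(\xi)\chi(\eta)$ from $m$, we are left with the function $q=(\chi_0\phi)^2$.

Lemma 4 gives $|q_x|\lesssim X^2/t$. It also gives $|q|\lesssim X^2(t|x|)^{-1/2}$ for $|x|\le t$, and $|q|\lesssim X^2/t$ for $|x|\ge t$. Since $\|q\|_1\lesssim X^2$, it follows that $\int|q|^{3/2}\lesssim X^3t^{-1/2}$.

Put
$$\tilde q=\partial_x(N+\partial_x)^{-1}q=q-N(N+\partial_x)^{-1}q.$$
The kernel of $(N+\partial_x)^{-1}$ has $L^1$ norm $1/N$. Hence $\|\tilde q\|_\infty\lesssim X^2/(Nt)$ and $\|\tilde q\|_{3/2}\le2\|q\|_{3/2}$. Therefore
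$$\|Q_Nq\|_2^2\approx\|\tilde q\|_2^2\le\|\tilde q\|_\infty^{1/2}\int|\tilde q|^{3/2}\lesssim N^{-1/2}X^4t^{-1},$$
which proves (5.2).

**The energy estimate.** Suppose first that $\phi_0$ is Schwartz. Then $x\phi$ stays in $H^\infty$. Indeed, on bounded time intervals, $w=\sigma^{-1}(e^{i\sigma x}-1)\phi$ satisfies $\mathcal Pw=\phi w_x+O_{H^n}(1)$ uniformly in $0<\sigma\le1$. Apply the usual $H^n$ energy estimate and let $\sigma\to0$. Thus (3.3) is justified, $X(t)$ is continuous, and $X(0)\le\epsilon$.

Now let $w=Q_Nv$. Then $\mathcal Tv=(N+\mathcal T)w$, so
$$Q_NK\mathcal Tv=\mathcal TKw+Q_N[K,\mathcal T]w.$$
Since $K$ is symmetric and $\mathcal T$ is skew, the symmetric part of $\mathcal TK$ is $-\frac12[K,\mathcal T]$. Applying $Q_N$ to (3.3) therefore gives
$$\frac d{dt}\|w\|_2\le\tfrac32\|[K,\mathcal T]\|\,\|w\|_2+\|Q_Nd[\phi,\phi]\|_2+t\|r[\phi,\phi,\phi]\|_2. \tag{5.3}$$

Assume that $X\le2\epsilon$ on $[0,t]$, and put $\tau=\epsilon t^{1/2}$. Insert (5.1) and (5.2) into (5.3) and apply Gronwall's inequality. Then use (5.2) once more to return from $v$ to $L\phi=v-tb[\phi,\phi]$. The result is
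$$X(t)\le e^{C\tau}(1+C\tau+C\tau^2)\,\epsilon.$$
This is at most $\frac32\epsilon$ if $\tau^2\le c_0$ and $c_0$ is small. By continuity, $X\le2\epsilon$ on $[0,c_0\epsilon^{-2}]$, and Lemma 4 gives the theorem.

For general data, approximate $\phi_0$ in $L^2$ by Schwartz functions obeying the same bound. By Theorem B(1), proved independently below, the solutions converge in $L^2$ at each time. The estimates pass to the limit almost everywhere. ∎

## 6. Proof of Theorem B

A translation at constant speed removes the term $-\xi$ from $a$. The equation becomes
$$\phi_t=\partial_x\big(\lambda(D)\phi+\tfrac12\phi^2\big),\qquad\lambda(D)=|D|+G,$$
where $G:L^2\to H^1$ is bounded. We consider $H^\infty$ solutions with $\|\phi_0\|_2\le R$, and constants may depend on $R$. For $N\ge1$, let $P_N$ be a standard smooth even cutoff to $|\xi|\le2N$, equal to $1$ on $|\xi|\le N$.

### Step 1. The gauge identity

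Choose a real primitive $\Phi(0)$ of $\phi_0$ and evolve it by $\Phi_t=\lambda(D)\phi+\frac12\phi^2$. Then $\Phi_x=\phi$. Put
$$u=\Pi_+\phi,\qquad g=e^{i\Phi/2},\qquad z=\Pi_+(gu).$$
Since $\phi=u+\bar u$ and $i|D|\phi=u_x-\bar u_x$, we have
$$\begin{aligned}u_t+iu_{xx}&=uu_x+\partial_x\Pi_+|u|^2+Gu_x,\\ g_t+ig_{xx}&=g\big(-\bar u_x+\tfrac i2G\phi\big),\\ 2ig_xu_x&=-g(u+\bar u)u_x.\end{aligned}$$
The product rule now gives
$$z_t+iz_{xx}=-\Pi_+\big(g\,\partial_x\Pi_-|u|^2\big)+\Pi_+\big(g\,(Gu_x+\tfrac i2uG\phi)\big). \tag{6.1}$$
The first term equals $-[\Pi_+,g]\partial_x\Pi_-|u|^2$. By Calderón's estimate its $L^2$ norm is $O(\|\phi\|_6^3)$. The second term is $O(1)$ in $L^2$.

To recover $u$ from $z$, write
$$gu=z+\Pi_-(gP_Nu)+\Pi_-\big(g(1-P_N)u\big). \tag{6.2}$$
Let $g$ be any bounded function with $g_x\in L^2$, and let $\hat f$ be supported in $[N,\infty)$. For $\xi<0$, Cauchy–Schwarz gives $|\widehat{gf}(\xi)|\lesssim(N+|\xi|)^{-1}\|g_x\|_2\|f\|_2$. By the Hausdorff–Young inequality,
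$$\|\Pi_-(gf)\|_{L^2\cap L^6}\lesssim N^{-1/6}\|g_x\|_2\|f\|_2. \tag{6.3}$$

Let $\mathcal S=L^\infty_tL^2_x\cap L^6_{t,x}$ on $[0,T_0]$, with $T_0\le1$. Strichartz's estimate and (6.1)–(6.3), with $N=1$, give
$$\|\phi\|_{\mathcal S}\lesssim1+T_0^{1/2}\|\phi\|_{L^6_{t,x}}^3.$$
By continuity in $T_0$, we have $\|\phi\|_{\mathcal S}\lesssim1$ once $T_0$ is small in terms of $R$.

### Step 2. Differences

Define
$$\|w\|_E=\|w\|_2+\inf\{\|W\|_\infty:W_x=w\}.$$
Let $\delta$ denote the difference of corresponding quantities for two solutions. Suppose $e_0=\|\delta\phi_0\|_E<\infty$, and choose the primitives so that $\|\delta\Phi(0)\|_\infty\le e_0$. Put
$$Y=\|\delta\phi\|_{\mathcal S},\qquad Z=\|\delta\Phi\|_{L^\infty_{t,x}}.$$
Both are finite. Also $|\delta g|\le Z$ and $\|\delta g_x\|_{\mathcal S}\lesssim Y+Z$.

Every term in (6.1) and (6.2) is multilinear in $g$, $u$ and $\bar u$. The estimates of Step 1, applied to differences, give
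$$Y\lesssim e_0+Z+\|P_N\delta u\|_{\mathcal S}+(T_0^{1/2}+N^{-1/6})(Y+Z),$$
uniformly in $N$.

Since $\|\delta(\phi^2)\|_1\lesssim Y$, the equation for $\Phi$ gives $\|P_N\delta\Phi_t\|_{H^2}\le C_NY$. Also $\|(1-P_N)\delta\Phi\|_\infty\lesssim N^{-1/2}Y$. Hence
$$Z+\|P_N\delta u\|_{\mathcal S}\le C_N(e_0+T_0Y)+CN^{-1/2}Y.$$
Choose $N$ large and then $T_0$ small. We obtain $Y+Z\lesssim e_0$. Conservation of the $L^2$ norm allows iteration in both time directions, so
$$\sup_{|t|\le T}\|\delta\phi(t)\|_E\le C(R,T)\|\delta\phi_0\|_E. \tag{6.4}$$

### Step 3. Parts 1 and 2

Let $S$ be the solution map on $H^\infty$. Each map $SP_n:L^2\to C([-T,T];L^2)$ is continuous. The $E$ and $L^2$ norms are equivalent on functions with frequencies in $|\xi|\ge1$. So (6.4) gives
$$\|SP_n\phi_0-SP_m\phi_0\|_{L^\infty_tL^2_x}\lesssim\|(P_n-P_m)\phi_0\|_2.$$
Thus $SP_n$ converges uniformly on compact subsets of $L^2$. The limit is continuous and extends $S$. Convergence in $C_tL^2_x$ lets us pass to the limit in the equation. This proves part 1.

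Next compare a solution with its translate by $\sigma$. The primitive $W=\int_x^{x+\sigma}\phi_0$ satisfies $\|W\|_\infty\lesssim\|W\|_{H^1}$ and $\|W\|_2\le R|\sigma|$. By (6.4) and density,
$$\|\phi(t,\cdot+\sigma)-\phi(t)\|_2\lesssim\|\phi_0(\cdot+\sigma)-\phi_0\|_2+|\sigma|.$$
For $0<s<1$, square this and integrate against $|\sigma|^{-1-2s}d\sigma$ over $|\sigma|<1/n$. It follows that $\|(1-P_n)\phi(t)\|_{H^s}\to0$, uniformly for $|t|\le T$ and for data in a compact subset of $H^s$. With part 1, this proves part 2 for $s<1$. The range $s\ge1$ is in [MV].

### Step 4. Part 3

Fix a smooth solution and two times in $[-T,T]$, in either order. Let $U$ and $V$ be the propagators between these times for
$$w_t=\partial_x\lambda(D)w+(\phi w)_x\qquad\text{and}\qquad W_t=\partial_x\lambda(D)W+\phi W_x,$$
respectively. Then $\partial_xV=U\partial_x$. Since $\int wW$ is conserved, the adjoint of $V$ is $U$ with the two times exchanged.

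By the usual energy estimates, $U$ is the derivative of the smooth flow. So (6.4) gives
$$\|Uw\|_2\lesssim\|w\|_E,\qquad\text{and hence}\qquad\|\partial_xVW\|_2\lesssim\|W\|_{H^1}. \tag{6.5}$$

Let $V_0$ be the propagator for $\phi=0$, and put $\mathcal N=P_1(V-V_0)$. This operator has two bounds.

* $\mathcal N:H^1\to L^1\cap L^2$. This follows from Duhamel's formula, because $P_1V_0$ has a Schwartz kernel and (6.5) bounds $\phi\,\partial_xVW$ in $L^1$.
* $\mathcal N:L^2\to L^\infty$. Indeed, $\|P_1w\|_E\lesssim\|w\|_1$, so $UP_1:L^1\to L^2$. By duality $P_1V:L^2\to L^\infty$, and the same holds for $P_1V_0$.

Interpolation gives $\mathcal N:H^{1/2}\to L^2$. Hence $P_1V:H^{1/2}\to L^2$.

The first bound and (6.5) show that $V$ is bounded on $H^1$. By duality, $U$ is bounded on $H^{-1}$, so $V$ is bounded in the norm $\|W_x\|_{H^{-1}}$. Interpolating between the Fourier weights $\langle\xi\rangle$ and $|\xi|/\langle\xi\rangle$ shows that $V$ is bounded on $\dot H^{1/2}$.

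Together these show that $V$ is bounded on $H^{1/2}$. So $U$ is bounded on $H^{-1/2}$, with a constant depending only on $R$ and $T$. Integrate along the segment joining two smooth data, and use part 1 to pass to $L^2$ data. ∎

## 7. The printed weights

This section is not needed for Theorems A and B. It justifies the corrections described in Section 1.

**Lower bounds.** Fix $t$ and a Schwartz function $\psi_0$, and let $\phi^\epsilon$ have data $\epsilon\psi_0$. The $H^2$ energy estimate and Duhamel's formula show that $\epsilon^{-1}\phi^\epsilon(t)\to\psi=e^{ita(D)}\psi_0$ in $H^1$ as $\epsilon\to0$. So any decay bound uniform in $\epsilon$ also holds for the linear flow, where the size of the data is $\|\psi\|_2+\|L\psi\|_2$.

Fix $x\ge0$ and take $\psi=\beta(M(\cdot-x))$. Here $\hat\beta$ is $1-i\operatorname{sgn}\xi$ times a nonnegative even bump supported in $1\le|\xi|\le2$. Then $\psi$ is real, $|\psi(x)|\approx1$, $|\mathcal T\psi(x)|\approx\min(1,M)$, and
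$$\|\psi\|_2+\|L\psi\|_2\lesssim M^{-1/2}\big(1+x+M^{-1}+t\min(M,M^2)\big).$$
Any valid weights must therefore be at least as large as the following.

| Region | $M$ | Quantity | Lower bound |
|---|---|---|---|
| $t\le1,\ x=0$ | $1/t$ | $\phi$ | $t^{-1/2}$ |
| $x\ge t\ge1$ | $x/t$ | $\phi$ and $\mathcal T\phi$ | $(tx)^{-1/2}$ |
| $1\le t^{1/3}\le x\le t$ | $(x/t)^{1/2}$ | $\mathcal T\phi$ | $t^{-3/4}x^{-1/4}$ |

The first two rows match Theorem A. They rule out the printed weights as $t\to0$ and as $x\to+\infty$, and show that the exponent of $\langle y\rangle$ in the second bound of (1.3) is optimal. The third row rules out $\omega_1\approx t^{-1/3}x^{-1}$ for $x\gg t^{5/9}$.

**The range in which $\omega_1$ is valid.** The pointwise bounds on $q$ in Section 5 also give $\|q\|_2^2\lesssim X^4t^{-1}\log(2+t)$. Using (5.3) with the identity in place of $Q_N$, we get
$$\|L\phi\|_2\lesssim\epsilon\Lambda,\qquad\Lambda=\big(1+\epsilon^2t\log(2+t)\big)^{1/2},\qquad t\le c_0\epsilon^{-2}.$$
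Let $1\le t^{1/3}\le x\le t$ and $\mu=\xi/\Psi'$. Integration by parts in the integral $J_1$ of Lemma 4 gives
$$J_1=i\int e^{i\Psi}(\mu F'+\mu'F)\,d\xi.$$
On $[-1,1]$ we have $\Psi'\approx x+t\xi^2$ and $|\mu''|\lesssim t|\xi|(x+t\xi^2)^{-2}$. Hence
$$\|\mu\|_2\lesssim t^{-3/4}x^{-1/4},\qquad\|\mu'\|_\infty+\|\mu''\|_1\lesssim x^{-1}.$$
Use Cauchy–Schwarz on the first term of $J_1$, van der Corput's lemma on the second, and (4.3) on the other blocks. This yields
$$|\mathcal T\phi(t,x)|\lesssim\epsilon\big(x^{-2}+\Lambda t^{-3/4}x^{-1/4}\big).$$
The estimate passes to rough data as before. So the printed bound $|\mathcal T\phi|\lesssim\epsilon\omega_1$ holds for $t\ge1$ and $x\le\Lambda^{-4/3}t^{5/9}$, and fails for $x\gg t^{5/9}$. We leave open the logarithmic window between these ranges. It is absent when $\epsilon^2t\log(2+t)\lesssim1$.
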